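\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\RR{{\mathbb R}}
\def\KK{{\mathcal K}}
\def\pa{\partial}
\def\na{\nabla}
\def\dd{\displaystyle}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\erfc}{erfc}

\title[Traveling waves for a boundary reaction]{A short construction of traveling waves for a boundary reaction-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caffarelli, Mellet and Sire on the existence of a monotone traveling wave for the heat equation in a half plane, with a Lipschitz reaction of ignition type on the boundary. The speed is the maximum of an exponentially weighted quotient over the cone of monotone functions. This maximum is attained by dominated convergence, and one step of gradient descent shows that a maximizer solves the equation. The proof needs no truncation of the domain, no sliding method and no rearrangement. It also gives explicit bounds on the speed.
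\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $\RR^2_+=\{(x,y)\,;\,x\in\RR,\ y>0\}$, with outer normal $\nu$. The problem
\begin{equation}\label{eq:model}
\left\{
\begin{array}{ll}
\pa_t u-\Delta u=0\quad & \mbox{in }\RR^2_+,\\[3pt]
\pa_\nu u=-f(u) & \mbox{on }\pa\RR^2_+
\end{array}
\right.
\end{equation}
describes a fire which burns on the line $y=0$ and heats the half plane above it, the temperature being $1-u$. Our assumptions are those of \cite{CMS}: for some $\alpha\in(0,1)$,
\begin{equation}\label{eq:f}
f \mbox{ is Lipschitz on } [0,1],\qquad f>0 \mbox{ on }(0,\alpha),\qquad f=0\mbox{ elsewhere.}
\end{equation}
We set $M=\int_0^1f(s)\,ds$.

A traveling wave of \eqref{eq:model} is a solution $u=v(x-ct,y)$ which connects the states $0$ and $1$. The unknowns are thus a speed $c$ and a profile $v$ such that
\begin{equation}\label{eq:TW}
\left\{
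\begin{array}{ll}
\Delta v+c\,v_x=0 & \mbox{in }\RR^2_+,\\[3pt]
\pa_\nu v=-f(v) & \mbox{on }\pa\RR^2_+,\\[3pt]
v(-\infty,y)=0,\quad v(+\infty,y)=1\quad & \mbox{for all }y\geq0.
\end{array}
\right.
\end{equation}

\subsection{Main results}
Our purpose is to give a simple proof of the following result, which is Theorem 1.1 of Caffarelli, Mellet and Sire \cite{CMS}.

\begin{theorem}\label{thm:1}
Assume \eqref{eq:f}. Then \eqref{eq:TW} has a solution with $c>0$, $v\in C^1(\overline{\RR^2_+})\cap C^\infty(\RR^2_+)$, $0\leq v\leq1$ and $v(0,0)=\alpha$, such that
\begin{enumerate}
\item $v$ is non-decreasing in $x$;
\item $v$ is non-decreasing in $y$, and $v(x,y)\to1$ as $y\to\infty$ for every $x\in\RR$;
\item for every $x\geq0$,
\begin{equation}\label{eq:decay}
0\leq 1-v(x,0)\leq\frac{2}{\sqrt\pi}\int_{\sqrt{cx}}^\infty e^{-z^2}\,dz.
\end{equation}
\end{enumerate}
\end{theorem}

We know of two earlier constructions of this wave. In \cite{CMS}, the problem is first solved in rectangles, using the sliding method and a family of regularized barriers which locate the speed. The rectangles are then sent to infinity, and a further argument shows that the speed does not vanish in the limit.

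The second construction, which is the closest to ours, is due to Cabr\'e, C\'onsul and Mand\'e \cite{CCM}. It adapts the variational method introduced by Heinze \cite{H} for cylinders (see also \cite{LMN}). An exponentially weighted energy is minimized on the unit sphere of a Sobolev space. Its lower semicontinuity rests on estimates of level sets and Riesz potentials, and the monotonicity of the wave comes from a weighted rearrangement. That paper also treats bistable reactions and uniqueness, which we do not discuss. It assumes, however, that $f$ is $C^{1,\gamma}$ and monotone near the limiting states.

We keep the functional, the rescaling and the formula for the speed from \cite{H,CCM}, but we only admit competitors which are monotone in $x$. For such functions, a bound on the norm confines the reaction to a fixed half line, where the weight is integrable. Compactness is then immediate, and there is nothing to rearrange. In exchange, we must show that the monotonicity constraint does not alter the Euler--Lagrange equation. This takes a few lines, because in a suitable scalar product a step of gradient descent preserves monotonicity.

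The idea of optimizing over an invariant cone is known in other settings. It is used by Herrmann \cite{He} for waves in atomic chains and by Bonheure, Noris and Weth \cite{BNW}, following Serra and Tilli \cite{ST}, for supercritical Neumann problems; Moameni \cite{Mo} gives an abstract version. Our scalar product comes from the classical device, in monotone iteration, of adding a linear term to the nonlinearity \cite{Sa}. Finally, as in \cite{CMS}, we obtain \eqref{eq:decay} by comparison with the explicit function
$$\varphi_c(x,y)=1-\erfc\big(\sqrt c\,\mathrm{Re}\sqrt{x+iy}\,\big),\qquad \erfc(s)=\frac2{\sqrt\pi}\int_s^\infty e^{-z^2}\,dz,$$
which was found there as a traveling wave of a free boundary problem.

The construction has the following by-product, which is not used in the proof of Theorem \ref{thm:1}.

\begin{proposition}\label{prop:speed}
The wave constructed below satisfies
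$$2M\leq c\leq\frac{2M}{(1-\alpha)^2},\qquad \int_{\RR^2_+}e^{cx}|\na(v-\varphi_c)|^2\,dx\,dy\leq2\alpha.$$
\end{proposition}

In particular, $c\to2M$ in the high activation energy limit, where $\alpha\to0$ with $M$ fixed.

\medskip

\paragraph{\bf Outline of the paper}
Section \ref{sec:expl} verifies the properties of the explicit wave that we need. Theorem \ref{thm:1} is proved in Section \ref{sec:proof}, and Proposition \ref{prop:speed} in Section \ref{sec:speed}. No result of the papers cited above is assumed. We only use textbook facts on Hilbert spaces, on $H^1$ and its traces, on the Fourier transform, and the interior smoothness of solutions of $\Delta Z=Z/4$.

\section{The explicit wave of the free boundary problem}\label{sec:expl}

Let $r=(x^2+y^2)^{1/2}$ and $\Gamma=\{(x,0)\,;\,x\leq0\}$. On the whole plane, define
$$\rho=\mathrm{Re}\sqrt{x+iy}=\sqrt{(r+x)/2},\qquad \psi=\erfc(\rho),$$
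so that $\varphi_c(x,y)=1-\psi(cx,cy)$.

\begin{lemma}\label{lem:psi}
The function $\psi$ is continuous, non-increasing in $x$, and equal to $1$ on $\Gamma$. In $\RR^2\setminus\Gamma$, it satisfies
\begin{equation}\label{eq:psi}
\Delta\psi+\psi_x=0,\qquad e^x|\na\psi|^2=\frac{e^{-r}}{\pi r},\qquad e^x\psi^2\leq e^{-r}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertions are clear. Outside $\Gamma$ we have $\Delta\rho=0$, $|\na\rho|^2=1/(4r)$ and $\rho_x=\rho/(2r)$. Hence
$$\Delta\psi+\psi_x=\frac{\erfc''(\rho)+2\rho\erfc'(\rho)}{4r}=0,\qquad |\na\psi|^2=\frac{e^{-2\rho^2}}{\pi r}.$$
Moreover $\psi=\frac2{\sqrt\pi}\int_0^\infty e^{-(\rho+z)^2}dz\leq e^{-\rho^2}$. Since $2\rho^2=r+x$, this gives \eqref{eq:psi}.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof}

We work with the temperature. Let $\theta=1-\alpha$, and let $g(s)=f(1-s)$, extended by zero outside $[0,1]$. Then $g$ is Lipschitz on $\RR$, say with constant $L$; it is positive on $(\theta,1)$ and zero elsewhere. Its primitive $G(s)=\int_0^sg$ vanishes for $s\leq\theta$, and satisfies $G(1)=M$ and $0\leq G(s)\leq\min(M,Ls^2/2)$.

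We look for $v$ in the form
\begin{equation}\label{eq:vT}
v(x,y)=1-T(cx,cy).
\end{equation}
The first two lines of \eqref{eq:TW} then become
\begin{equation}\label{eq:T}
\Delta T+T_x=0\quad\mbox{in }\RR^2_+,\qquad -c\,T_y=g(T)\quad\mbox{on }\pa\RR^2_+.
\end{equation}

\subsection{Construction of a monotone weak solution}
On the space $H=\{T\,;\,e^{x/2}T\in H^1(\RR^2_+)\}$, we define
\begin{gather*}
\la S,T\ra=\int_{\RR^2_+}e^x\,\na S\cdot\na T\,dx\,dy,\qquad
\la S,T\ra_\pa=\int_\RR e^xS(x,0)\,T(x,0)\,dx,\\
\|T\|^2=\la T,T\ra,\qquad J(T)=\int_\RR e^xG(T(x,0))\,dx.
\end{gather*}
If $W=e^{x/2}T$, then $\int_{\RR^2_+}WW_x=0$, and therefore
\begin{equation}\label{eq:trace}
\|T\|^2=\int_{\RR^2_+}\Big(|\na W|^2+\frac{W^2}4\Big)\geq-\int_{\RR^2_+}WW_y=\frac12\la T,T\ra_\pa .
\end{equation}
Thus $H$ is a Hilbert space, on which $\la\cdot,\cdot\ra_\pa$ is continuous. We write $T^a(x,y)=T(x+a,y)$. This translation multiplies $J$ and both bilinear forms by the same factor $e^{-a}$.

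Consider the closed convex cone
$$\KK=\{T\in H\,;\,T_x\leq0\}=\{T\in H\,;\,T^a\leq T\mbox{ for all }a>0\}.$$
Its elements and their traces are non-increasing in $x$. They are also non-negative, since a non-increasing function in $L^2(\RR,e^xdx)$ cannot take negative values. We define the speed by
\begin{equation}\label{eq:c}
c=\sup_{T\in\KK\setminus\{0\}}\frac{2J(T)}{\|T\|^2}.
\end{equation}

\begin{proposition}\label{prop:weak}
We have $2M\leq c<\infty$, and the supremum \eqref{eq:c} is attained. Every maximizer $T$ satisfies $0\leq T\leq1$ and is a weak solution of \eqref{eq:T}:
\begin{equation}\label{eq:weak}
c\,\la T,\phi\ra=\la g(T),\phi\ra_\pa\qquad\mbox{for all }\phi\in H.
\end{equation}
\end{proposition}

This is the content of the next two lemmas.

\begin{lemma}\label{lem:max}
The supremum \eqref{eq:c} belongs to $[2M,\infty)$ and is attained.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:psi}, we have $\psi\in\KK$, $\|\psi\|=1$ and $J(\psi)\geq M$. Hence $c\geq2M$.

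The quotient in \eqref{eq:c} is invariant under translations, so we may restrict it to those $T\in\KK$ with $\|T\|=1$. For these, monotonicity and \eqref{eq:trace} give
$$e^x\,T(x,0)^2\leq\int_{-\infty}^xe^s\,T(s,0)^2\,ds\leq2.$$
Thus $T(x,0)\leq\theta$ for $x\geq x_0:=\log(2/\theta^2)$, and so
\begin{equation}\label{eq:dom}
0\leq e^xG(T(x,0))\leq Me^x\,\mathbf 1_{\{x<x_0\}}.
\end{equation}
The right hand side is integrable, whence $c<\infty$.

Take a maximizing sequence with $\|T_n\|=1$. A subsequence converges weakly to some $T\in\KK$ with $\|T\|\leq1$. The trace operator is compact from $H^1(\RR^2_+)$ to $L^2_{\rm loc}(\RR)$, so we may also assume that $T_n(\cdot,0)\to T(\cdot,0)$ almost everywhere. By \eqref{eq:dom} and dominated convergence, $2J(T)=c$. Therefore $T\neq0$, and $T$ is a maximizer.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:EL}
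Every maximizer $T$ of \eqref{eq:c} satisfies \eqref{eq:weak} and $T\leq1$.
\end{lemma}

\begin{proof}
The energy $E=\frac c2\|\cdot\|^2-J$ is non-negative on $\KK$, and $E(T)=0$. Set
$$B(\cdot,\cdot)=c\,\la\cdot,\cdot\ra+L\,\la\cdot,\cdot\ra_\pa,\qquad h(s)=g(s)+Ls.$$
Then $B$ is an equivalent scalar product on $H$, the function $h$ is non-decreasing, and $|h(s)|\leq2L|s|$. By the Riesz representation theorem, there exists $S\in H$ such that
\begin{equation}\label{eq:S}
B(S,\phi)=\la h(T),\phi\ra_\pa\qquad\mbox{for all }\phi\in H.
\end{equation}

We first check that $S\in\KK$. For $a>0$, equation \eqref{eq:S} also holds for the pair $S^a,T^a$. Subtracting the two equations and choosing $\phi=(S^a-S)_+$, we find
$$B(\phi,\phi)=B(S^a-S,\phi)=\la h(T^a)-h(T),\phi\ra_\pa\leq0.$$
Hence $\phi=0$, that is, $S^a\leq S$.

Now let $D=S-T$. Equation \eqref{eq:S} can be written as
\begin{equation}\label{eq:D}
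B(D,\phi)=\la g(T),\phi\ra_\pa-c\,\la T,\phi\ra\qquad\mbox{for all }\phi\in H.
\end{equation}
Since $G(s+d)\geq G(s)+g(s)d-\frac L2d^2$ for all $s,d\in\RR$, we obtain
$$0\leq E(T+D)\leq E(T)+c\,\la T,D\ra-\la g(T),D\ra_\pa+\frac12B(D,D)=-\frac12B(D,D).$$
So $D=0$, and \eqref{eq:D} reduces to \eqref{eq:weak}.

Finally, take $\phi=(T-1)_+\in H$ in \eqref{eq:weak}. As $g(T)\phi=0$, we get $\|\phi\|^2=\la T,\phi\ra=0$, and thus $T\leq1$.
\end{proof}

\subsection{Regularity and behavior at infinity}
We fix a maximizer $T$ of \eqref{eq:c}, and prove:

\begin{proposition}\label{prop:qual}
The function $T$ belongs to $C^1(\overline{\RR^2_+})\cap C^\infty(\RR^2_+)$ and solves \eqref{eq:T}. After a translation in $x$, it satisfies
\begin{equation}\label{eq:comp}
T(0,0)=\theta,\qquad T_y\leq0,\qquad T\leq\psi.
\end{equation}
Moreover, $T(x,y)\to1$ as $x\to-\infty$, for every $y\geq0$.
\end{proposition}

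Theorem \ref{thm:1} follows from Propositions \ref{prop:weak} and \ref{prop:qual}. Indeed, the function $v$ given by \eqref{eq:vT} then solves the two equations in \eqref{eq:TW}, is non-decreasing in both variables, and satisfies $v(0,0)=\alpha$ and $v(-\infty,y)=0$. Furthermore,
$$0\leq1-v(x,y)\leq\erfc\big(\sqrt c\,\rho(x,y)\big).$$
Since $\rho\to\infty$ when $x\to+\infty$ with $y$ fixed, or when $y\to\infty$ with $x$ fixed, we have $v\to1$ in both cases. Taking $y=0$ gives \eqref{eq:decay}.

\medskip

We prove Proposition \ref{prop:qual} in three lemmas, in which $W=e^{x/2}T$.

\begin{lemma}\label{lem:reg}
The function $T$ is in $C^1(\overline{\RR^2_+})\cap C^\infty(\RR^2_+)$ and solves \eqref{eq:T}. Both $W$ and $W_y$ tend to $0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $w=W(\cdot,0)$ and $q=c^{-1}e^{x/2}g(e^{-x/2}w)$. Then $|q|\leq(L/c)|w|$, so $q\in L^2(\RR)$. By the first equality in \eqref{eq:trace}, equation \eqref{eq:weak} says that $W$ is the unique weak solution in $H^1(\RR^2_+)$ of
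\begin{equation}\label{eq:W}
\Delta W=W/4,\qquad -W_y(\cdot,0)=q.
\end{equation}
Its Fourier transform in $x$ is therefore
$$\widehat W(\xi,y)=\frac{e^{-\omega y}}{\omega}\,\widehat q(\xi),\qquad\omega=\sqrt{\xi^2+1/4}.$$
In particular $\omega\widehat w=\widehat q$, so $w\in H^1(\RR)$. As $g$ is Lipschitz, $q$ is locally absolutely continuous with $|q'|\leq(L/c)(|w|+|w'|)$. Hence $q\in H^1(\RR)$, and $\widehat q\in L^1(\RR)$ by the Cauchy--Schwarz inequality. We may thus differentiate
$$W(x,y)=\frac1{2\pi}\int_\RR e^{ix\xi-\omega y}\,\frac{\widehat q(\xi)}{\omega}\,d\xi$$
under the integral sign, once for $y\geq0$ and arbitrarily often for $y>0$. By dominated convergence, $W$ and $\na W$ are uniformly continuous on $\overline{\RR^2_+}$. Being square integrable, they tend to $0$ at infinity. The same formula shows that \eqref{eq:W}, which is equivalent to \eqref{eq:T}, holds pointwise.
\end{proof}

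\begin{lemma}\label{lem:comp}
After a translation in $x$, the function $T$ satisfies \eqref{eq:comp}.
\end{lemma}

\begin{proof}
The continuous function $T(\cdot,0)$ tends to $0$ at $+\infty$, and it exceeds $\theta$ somewhere because $J(T)>0$. Translates of $T$ are still maximizers, so we may assume that $T(0,0)=\theta$.

We use the following form of the maximum principle. Let $\Omega$ be open, and let $Z\in C(\overline\Omega)\cap C^2(\Omega)$ solve $\Delta Z=Z/4$, with $Z\leq0$ on $\pa\Omega$ and $Z\to0$ at infinity. Then $Z\leq0$, since otherwise $Z$ would have a positive interior maximum, at which $\Delta Z>0$.

We apply it first to $Z=W_y$ in $\RR^2_+$. The boundary values are $-q\leq0$, and we get $T_y\leq0$.

Next, for $x>0$ we have $T(x,0)\leq\theta$, and so $W_y(x,0)=0$. The even extension of $W$ in $y$ is thus $C^1$ across the positive $x$-axis. It is therefore a weak, hence smooth, solution of $\Delta W=W/4$ in $\Omega=\RR^2\setminus\Gamma$. By Lemma \ref{lem:psi}, the function $e^{x/2}\psi$ solves the same equation in $\Omega$ and tends to $0$ at infinity. On $\pa\Omega=\Gamma$ we have $T\leq1=\psi$. The maximum principle, applied to $Z=W-e^{x/2}\psi$, gives $T\leq\psi$.
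\end{proof}

\begin{lemma}\label{lem:left}
For every $y\geq0$, we have $T(x,y)\to1$ as $x\to-\infty$.
\end{lemma}

\begin{proof}
By monotonicity, the limit $\ell(y)=T(-\infty,y)\in[0,1]$ exists, and $\ell(0)>\theta$ because $J(T)>0$. Fix $\chi\in C_c^\infty(\RR)$ with $\int\chi=1$, and let
$$m_a(y)=\int_\RR T(x+a,y)\,\chi(x)\,dx.$$
As $a\to-\infty$, we have $m_a(y)\to\ell(y)$ and, by \eqref{eq:T}, $m_a'(0)\to-g(\ell(0))/c$. For $y>0$, equation \eqref{eq:T} also gives
$$m_a''(y)=\int_\RR T(x+a,y)\,(\chi'-\chi'')(x)\,dx\longrightarrow\ell(y)\int_\RR(\chi'-\chi'')\,dx=0,$$
and $m_a''$ is bounded uniformly in $a$ and $y$. We can thus pass to the limit in Taylor's formula $m_a(y)=m_a(0)+y\,m_a'(0)+\int_0^y(y-s)\,m_a''(s)\,ds$, and obtain
$$\ell(y)=\ell(0)-\frac{g(\ell(0))}{c}\,y\qquad\mbox{for all }y\geq0.$$
Since $\ell$ is bounded, $g(\ell(0))=0$ and $\ell$ is constant. The only zero of $g$ in $(\theta,1]$ is $1$, so $\ell\equiv1$.
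\end{proof}

Proposition \ref{prop:qual} and Theorem \ref{thm:1} are now proved.

\section{Bounds on the speed: Proof of Proposition \ref{prop:speed}}\label{sec:speed}

The bound $c\geq2M$ is part of Lemma \ref{lem:max}. For the other two, we use the identity
\begin{equation}\label{eq:green}
\la\psi,\phi\ra=\int_{-\infty}^0\frac{e^x}{\sqrt{\pi|x|}}\,\phi(x,0)\,dx\qquad\mbox{for all }\phi\in H.
\end{equation}
To prove it, note that $\mathrm{div}(e^x\na\psi)=0$ in $\RR^2_+$, and that $-\psi_y(x,0^+)$ equals $(\pi|x|)^{-1/2}$ for $x<0$ and $0$ for $x>0$. If $\phi\in C_c^\infty(\overline{\RR^2_+})$, then \eqref{eq:green} follows from Green's formula outside a half disc of radius $\varepsilon$ centered at the origin, the half circle contributing $O(\sqrt\varepsilon)$ by \eqref{eq:psi}. The general case follows by density, since the trace operator is bounded from $H^1(\RR^2_+)$ to $L^3(\RR)$ and $e^{x/2}|x|^{-1/2}\in L^{3/2}(-\infty,0)$.

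Let $T$ be normalized as in \eqref{eq:comp}. The weight in \eqref{eq:green} has integral $1$, we have $T\geq\theta$ on $\Gamma$, and $\|\psi\|=1$. Hence
$$\|T\|\geq\la\psi,T\ra\geq\theta.$$
On the other hand, $G(T(x,0))=0$ for $x\geq0$, so
$$c\,\|T\|^2=2J(T)\leq2M.$$
These two inequalities give $c\leq2M/\theta^2$. Together with $c\geq2M$, the second one also gives $\|T\|\leq1$, and therefore
$$\|T-\psi\|^2=\|T\|^2+1-2\la\psi,T\ra\leq2-2\theta=2\alpha.$$
After the change of variables \eqref{eq:vT}, this is the last inequality of Proposition \ref{prop:speed}. \qed

\end{document}
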